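\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

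\title[Hyper-K\"ahler submanifolds of Higgs moduli]{Hyper-K\"ahler
submanifolds of moduli spaces of Higgs bundles with arbitrary Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where the Petersson-Weil metric and the natural holomorphic
$2$-form on a moduli space of stable Higgs bundles over a compact K\"ahler
manifold define a hyper-K\"ahler structure. Nothing is assumed about Chern
classes or obstruction spaces. Through every point passes a canonical
analytic germ whose smooth locus is hyper-K\"ahler. If the K\"ahler form is
real analytic, or the Higgs field is $\partial$-closed, this germ contains
every hyper-K\"ahler submanifold through the point. It follows that a
component is hyper-K\"ahler for all K\"ahler forms in the given class if and
only if a holomorphic condition holds at one of its smooth points.
\end{abstract}

\maketitle

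\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold and $\cM_H$ a moduli space of
stable Higgs bundles $(E,\varphi)$ over $X$. When $X$ is a Riemann surface,
Hitchin \cite{Hi1} showed that the $L^2$ metric of $\cM_H$ is hyper-K\"ahler.
Fujiki \cite{Fu} extended this to higher dimensions, on the smooth locus, for
the Higgs bundles that correspond to flat connections (see also
\cite[\S3]{Si4}). For arbitrary Chern classes, Biswas and Schumacher
\cite{BS} studied the $L^2$ metric, called the Petersson-Weil metric,
together with a closed holomorphic $2$-form $\pi$. Their Theorem~8.4 says
that these define a hyper-K\"ahler structure under two assumptions. The first
is that the Hermitian-Yang-Mills connections are projectively flat
(condition {\bf A}), or that $\partial\varphi=0$ (condition {\bf A$'$}). The
second is that $\dim\HH^2(\End E)=1$ (condition {\bf B}).

Condition {\bf B} turns out to force projective flatness
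(Remark~\ref{rem:B}). Hence all of these theorems concern projectively flat
connections. Beyond that case, Donagi and Markman \cite[Corollary~8.20]{DM}
found a symplectic structure on the locus of smooth spectral covers. For the
related moduli spaces of non-Hermitian Yang-Mills connections, Kaledin and
Verbitsky \cite{KV} raised the question of a hyper-K\"ahler structure; see
\cite{Wa} for recent work. In both settings the moduli space lies in an
infinite dimensional hyper-K\"ahler quotient, but its tangent spaces need not
be quaternionic.

The purpose of this article is to replace the assumptions by a necessary and
sufficient condition. We do so for all submanifolds of $\cM_H$, open or not.

Let $\fc\subset\End E$ be the largest direct summand of the Higgs bundle
$\End E$ with vanishing real Chern classes. We call it the \emph{flat part}.
The deformations of $p=[E,\varphi]$ with values in $\fc$ form an analytic
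germ $\cL_p\subset\cM_H$, isomorphic to a quadratic cone in $\HH^1(\fc)$. Its
smooth locus is hyper-K\"ahler (Proposition~\ref{prop:leaf}). This is an
adaptation of the known arguments for flat bundles.

Our main result is the converse: \emph{every hyper-K\"ahler submanifold
through $p$ lies in $\cL_p$} (Theorem~\ref{thm:main}). We prove it whenever
$\omega$ is real analytic, and for any $\omega$ if {\bf A$'$} holds at $p$.
Each K\"ahler class contains real analytic forms, so we obtain a criterion
with no hypothesis. \emph{The smooth part of an irreducible component $Z$ of
$\cM_H$ is hyper-K\"ahler for all K\"ahler forms in $[\omega]$ if and only if
$T_pZ\subset\HH^1(\fc)$ at one smooth point $p$} (Theorem~\ref{thm:comp}).
The case that we leave open is the converse for an individual non-analytic
form $\omega$ when $\partial\varphi\neq0$.

The converse is a local statement, but its proof is global. If it failed,
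there would be a hyper-K\"ahler family of Higgs bundles with semisimple
structure group whose Lie algebra is spanned by the derivatives of the
curvature. A determinant formed from these derivatives is holomorphic on the
family. On an open subset of $X$ it decays exponentially as the Higgs field
grows (Section~\ref{sec:est}). After analytic continuation of the family,
this contradicts the maximum principle (Section~\ref{sec:max}).

As applications we treat bundles of prime rank and manifolds with finite
fundamental group. We also exhibit hyper-K\"ahler components that are not
projectively flat, and a smooth open subset of $\cM_H$ on which $\pi$ is
symplectic but which is not hyper-K\"ahler.

\section{Basic definitions}

Throughout, $X$ is connected of dimension $n\geq2$, and $\cM_H$ is reduced.
Fix a $C^\infty$ hermitian vector bundle $E$, and write $A^k(\End E)$ for the
space of smooth $\End E$-valued $k$-forms. A \emph{pair} $b=(\nabla,\varphi)$
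consists of a unitary connection $\nabla=\partial+\db$ and a form
$\varphi\in A^{1,0}(\End E)$. We put
$$
D''=\db+\varphi,\quad D'=\partial+\varphi^*,\quad D=D'+D'',\quad
F=D'D''+D''D' .
$$
By means of $D''$, the pairs form an affine space over $A^1(\End E)$.

\begin{definition}
A pair is a \emph{solution} if $(D'')^2=0$ and
$i\Lambda F=\lambda\cdot\mathrm{id}$ for a constant $\lambda$. It is
\emph{irreducible} if all $D''$-closed sections of $\End E$ are scalar.
\end{definition}

By \cite{Hi1,Si1}, the points of $\cM_H$ are the gauge equivalence classes of
irreducible solutions. For a solution, $F=D^2$ is the curvature of $D$, and
$F^{2,0}=\partial\varphi$. A solution on $E$ induces one on $\End E$, with
$\lambda=0$.

For $\chi\in A^{p,q}(\End E)$ set $\iota\chi=(-1)^q\chi^*$. On $1$-forms this
is the operator of \cite[\S8]{BS}; it is antilinear and isometric, and
$\iota^2=-1$. If $D''$ is changed by $\eta$, then $D'$ is changed by
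$\iota\eta$. For a solution one has
\begin{equation}\label{eq:iota}
\iota D''=-D'\iota,\qquad \iota D'=D''\iota,\qquad \iota F=F,
\end{equation}
as well as the K\"ahler identities \cite{Si1}
\begin{equation}\label{eq:kahler}
(D'')^*=-i[\Lambda,D'],\qquad (D')^*=i[\Lambda,D''] .
\end{equation}
They show that $(D'')^*D''=(D')^*D'$ on $A^0(\End E)$. In particular,
$D''$-closed sections are $D'$-closed. They also show that $D'A^0$ and
$D''A^0$ are orthogonal. We denote by $\cH$ the orthogonal complement of
$D'A^0\oplus D''A^0$ in $A^1(\End E)$. It is stable under $i$ and $\iota$.

Let $\HH^k(\End E)$ be the cohomology of $D''$, identified with the space of
harmonic forms, and let $G$ be the Green's operator. The tangent spaces of
$\cM_H$ lie in $\HH^1(\End E)\subset\cH$. The Petersson-Weil metric is the
$L^2$ product $\langle\eta,\xi\rangle$, and
$\pi(\eta,\xi)=\langle\xi,\iota\eta\rangle$.

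\begin{definition}\label{def:hk}
Let $S\subset\cM_H$ be a locally closed complex submanifold with complex
structure $I$. Define $J$ on $TS$ by $\pi(\eta,\xi)=\langle\xi,J\eta\rangle$.
We call $S$ \emph{hyper-K\"ahler} if $I$, $J$ and $K=IJ$ form a
hyper-K\"ahler structure for the Petersson-Weil metric.
\end{definition}

Here $J\eta$ is the orthogonal projection of $\iota\eta$ to $TS$. So
$J^2=-1$ forces $\iota(TS)=TS$. The converse is part of
Lemma~\ref{lem:quat}.

We shall also use these notions with $\End E$ replaced by a bundle $\fg$ of
semisimple complex Lie algebras, equipped with a compact real form and an
invariant inner product. Then $*$ is minus the conjugation, $\nabla$ is a
connection on $\fg$ preserving all of this structure, and
$\varphi\in A^{1,0}(\fg)$. The curvature $F$ has values in $\fg$, and
$\lambda=0$. Irreducibility means that $\fg$ has no nonzero $D''$-closed
section. The identities above remain valid.

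\section{The flat part of the endomorphism bundle}

We fix a solution on $E$. The first lemma is Corlette's argument for
reductivity \cite{Co}, which does not use flatness.

\begin{lemma}\label{lem:corl}
Every $D$-invariant subbundle of $E$ or of $\End E$ is preserved by $\nabla$,
$\varphi$ and $\varphi^*$.
\end{lemma}

\begin{proof}
Write $D=\nabla+\psi$ with $\psi=\varphi+\varphi^*$. From $\db\varphi=0$ we
get $\nabla^*\psi=0$. Let $P$ be the orthogonal projection to the subbundle.
Invariance means that $(1-P)(\nabla P)P=-(1-P)\psi P$. Since $\nabla P$ is
hermitian and off-diagonal,
$$
0=\langle\psi,\nabla P\rangle=-2\|(1-P)\psi P\|^2 .
$$
So $\psi$, and hence $\nabla$, preserves the subbundle.
\end{proof}

\begin{definition}
Let $\fh\subset\End E$ be the smallest $D$-invariant complex subbundle
containing the values of $F$. The \emph{flat part} $\fc\subset\End E$ is the
commutant of $\fh$.
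\end{definition}

The fiber $\fh_x$ is spanned by the $D$-parallel transports to $x$ of the
values of $F$. The normalizer of $\fh$ is $D$-invariant, and it contains the
values of $F=D^2$. It therefore contains $\fh$, so $\fh$ is a bundle of Lie
algebras. By Lemma~\ref{lem:corl} and $\iota F=F$, the bundle $\fh^*$ is
$D$-invariant and contains the values of $F$. Thus $\fh^*=\fh$. Consequently
$\fh$ is reductive, $\fg:=[\fh,\fh]$ is semisimple, and $\fc$ is a
$D$-invariant bundle of associative $*$-algebras.

As $[\fh^\perp,\fh]\subset\fh^\perp$, an element of $\fh^\perp$ that
normalizes $\fh$ commutes with it. Hence the normalizer of $\fh$ is the
orthogonal sum
\begin{equation}\label{eq:norm}
\fh+\fc=\fg\oplus\fc .
\end{equation}

Recall the pointwise identity behind the Bogomolov inequality
\cite[\S3]{Si1}. If $\Phi$ is an endomorphism valued $2$-form with
$\iota\Phi=\Phi$ and $\Lambda\Phi=0$, then
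\begin{equation}\label{eq:HR}
\tr(\Phi\wedge\Phi)\wedge\omega^{n-2}=c_n|\Phi|^2\omega^n,\qquad c_n>0 .
\end{equation}

\begin{lemma}\label{lem:flat}
The flat part is the largest direct summand of the Higgs bundle $\End E$ with
vanishing real Chern classes. In particular it does not depend on $\omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corl}, $\fc$ is a direct summand, and $D$ is flat on it.
Any direct summand $W$ is the image of a $D''$-closed idempotent. This
idempotent is $D$-closed, so $W$ is $D$-invariant and inherits a solution. If
the Chern classes of $W$ vanish, then $[F,W]=0$ by \eqref{eq:HR}. The
commutant of $W$ is $D$-invariant, so it contains $\fh$.
\end{proof}

The next lemma is the only place where we need analyticity or condition
{\bf A$'$}. Its second case is a unique continuation statement in the spirit
of \cite[\S4.3]{DK}. We prove it by coupling an elliptic inequality to a
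transport inequality, as in \cite{WY}.

\begin{lemma}\label{lem:span}
Assume that $\omega$ is real analytic or that $\partial\varphi=0$. Then at
some point $x\in X$ the components of $F$ and their iterated $D$-derivatives
span $\fh_x$.
\end{lemma}

\begin{proof}
Let $\omega$ be analytic. In a holomorphic frame the hermitian metric solves
an analytic elliptic system, so $D$ is an analytic connection. For such
connections the holonomy algebra equals the infinitesimal holonomy algebra
\cite[Ch.~II, \S10]{KN}. This is the assertion.

Now let $\partial\varphi=0$. Call a subbundle of $\End E$ over an open set
\emph{admissible} if it is a $D$-invariant bundle of Lie algebras containing
the values of $F$. Let $\fa_x$ be the span in the statement. Near a point
where its dimension is maximal, $\fa$ is admissible, by the normalizer
argument above.

Fix $R$ smaller than the injectivity radius. We claim that an admissible
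bundle $\fa$ defined near any point $x$ extends to an admissible bundle on
the ball of radius $R$ about $x$. Granting this, the monodromy theorem
extends $\fa$ to the universal cover. There it contains the pullback of
$\fh$, and the lemma follows.

To prove the claim, use normal coordinates at $x$, with radius $r$, and write
$D=d+a$ in the radial gauge. Then
\begin{equation}\label{eq:radial}
(r\partial_r+1)a_j=\textstyle\sum_k x^kF_{kj}.
\end{equation}
Let $y$ be the class of $F$ modulo the constant subalgebra $\fa_x$. Let $z$
consist of the classes of $a$ and of its first derivatives. Both $y$ and $z$
vanish near $x$.

The form $F$ has type $(1,1)$ and $\Lambda F$ is constant, so $DF=0$ gives
$D(*F)=0$. By the Weitzenb\"ock formula, the trace of the second covariant
derivative of $F$ is a linear combination of components of $F$ and of their
brackets. We reduce this equation, \eqref{eq:radial} and the derivatives of
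\eqref{eq:radial} modulo $\fa_x$. As $\fa_x$ is a subalgebra, we obtain
$$
|\Delta y|+|r\partial_rz|\leq C(|y|+|dy|+|z|).
$$
Let $w=e^{-Lr}$ with $L$ large. For $Y$ and $Z$ supported in a fixed annulus
about $x$, and for large $\tau$,
\begin{gather*}
\tau^{3/2}\|e^{\tau w}Y\|+\tau^{1/2}\|e^{\tau w}dY\|\leq
C\|e^{\tau w}\Delta Y\|,\\
\tau\|e^{\tau w}Z\|\leq C\|e^{\tau w}\partial_rZ\| .
\end{gather*}
The first inequality is Carleman's \cite[Ch.~VIII]{Ho}, and the second is an
integration by parts. Apply them to $\chi y$ and $\chi z$, where the cut-off
function $\chi$ equals $1$ for $r\leq R$. The terms on the right that are
supported in $r\leq R$ can be absorbed. This leaves
$\|e^{\tau w}(|y|+|z|)\|_{L^2(r\leq R)}\leq Ce^{\tau w(R)}$. Letting
$\tau\to\infty$ gives $y=z=0$ for $r<R$. So the constant bundle $\fa_x$ is
admissible on the ball.
\end{proof}

\section{Quaternionic families}\label{sec:quat}

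Let $b(s)$ be a smooth family of irreducible solutions, on $E$ or on a bundle
$\fg$, parameterized by a connected manifold $S$. For $v\in TS$ the form
$\partial_vb$ is $D''$-closed. We write
$$
\partial_vb=\eta_v+D''f_v,\qquad f_v=G(D'')^*\partial_vb ,
$$
so that $\eta_v$ is the harmonic Kodaira-Spencer form. Differentiating
$i\Lambda F=\lambda$ and using \eqref{eq:iota} gives
$\Lambda D'D''(f_v+f_v^*)=0$. Hence $f_v^*=-f_v$. Therefore
$\delta_v=\partial_v+\ad f_v$ is a unitary connection in the directions of
$S$, and it commutes with $\iota$. It satisfies
\begin{equation}\label{eq:delta}
[\delta_v,D'']=\ad\eta_v,\quad [\delta_v,D']=\ad\iota\eta_v,\quad
\delta_vF=D'\eta_v+D''\iota\eta_v .
\end{equation}

\begin{definition}
The family is \emph{quaternionic} if at each point the map $v\mapsto\eta_v$
is injective and its image is stable under $i$ and $\iota$.
\end{definition}

In this case $S$ carries the metric
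$\mathrm{Re}\langle\eta_v,\eta_w\rangle$. We write $I,J,K$ for the
endomorphisms of $TS$ induced by $i,\iota,i\iota$. A hyper-K\"ahler
submanifold of $\cM_H$ is locally the base of a quaternionic family.

Part (i) of the next lemma is essentially Claim~1 of \cite[\S8]{BS}.
Part (ii) expresses the classical fact that quaternionic submanifolds are
totally geodesic \cite{Gr}; in \cite{Hi2} this fact is used for Higgs bundles
on curves. Part (iv) corresponds to Hitchin's observation \cite{Hi1} that
$\|\varphi\|^2$ is a K\"ahler potential.

\begin{lemma}\label{lem:quat}
A quaternionic family has the following properties.
\begin{enumerate}
\item[(i)] $D'\eta_v=0$ and $\delta_vF=0$.
\item[(ii)] $(S,I,J,K)$ is hyper-K\"ahler, and its Levi-Civita connection
$\nabla^S$ satisfies
$\delta_v\eta_w=\eta_{\nabla^S_vw}+\Gamma_b(\eta_v,\eta_w)$, where
$$
\Gamma_b(\eta,\xi)=iD''G\Lambda[\iota\eta,\xi]-iD'G\Lambda[\eta,\xi].
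$$
\item[(iii)] $\delta_v+i\delta_{Kv}$ commutes with $D$.
\item[(iv)] If $\dim S>0$, the Hessian of $\log(1+\|\varphi\|^2)$ on $S$ has
positive trace.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The form $\iota\eta_v=\eta_{Jv}$ is $D''$-closed. So $D'\eta_v=0$ by
\eqref{eq:iota}, and $\delta_vF=0$ by \eqref{eq:delta}.

(ii) Let $Q$ be the orthogonal projection to $\cH$. Then $Q\delta$ is a
metric connection on $\cH$ that commutes with $i$ and $\iota$. The Jacobi
identity gives
$$
\delta_v\eta_w-\delta_w\eta_v-\eta_{[v,w]}=-D''R_{vw},
$$
where $R$ is the curvature of $\delta$. Thus the part of $Q\delta_v\eta_w$
tangent to $S$ is the Levi-Civita connection, and $I,J,K$ are parallel. The
normal part $\beta(v,w)$ is symmetric, and it is quaternionic linear in $w$.
So $\beta(Iv,Jw)$ equals both $i\iota\beta(v,w)$ and $\iota i\beta(v,w)$,
whence $\beta=0$.

Finally, differentiating $D'\eta_w=D''\eta_w=0$ gives
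$$
D'\delta_v\eta_w=-[\iota\eta_v,\eta_w],\qquad
D''\delta_v\eta_w=-[\eta_v,\eta_w].
$$
Since $1-Q=D''G(D'')^*+D'G(D')^*$, the formula follows from
\eqref{eq:kahler}.

(iii) We have $[\delta_v,D]=\ad(\eta_v+\iota\eta_v)$, and
$(1+\iota)\,i\iota=i(1+\iota)$ on $1$-forms.

(iv) Put $\rho=\|\varphi\|^2$. From $\delta_v\varphi=\eta_v^{1,0}$ we get
$d\rho(v)=2\,\mathrm{Re}\langle\eta_v,\varphi\rangle$. Hence
$|d\rho|^2\leq4\rho$, and
$$
(\nabla^Sd\rho)(v,v)=2\|\eta_v^{1,0}\|^2+
2\,\mathrm{Re}\langle\Gamma_b(\eta_v,\eta_v),\varphi\rangle .
$$
Sum over $v,Iv,Jv,Kv$ for a unit vector $v$. The first terms add up to $4$.
The second terms cancel, because the bracket of $1$-forms is symmetric and
complex bilinear. So the trace in question is at least
$4/(1+\rho)-4\rho/(1+\rho)^2>0$.
\end{proof}

We now show that quaternionic families survive passage to an irreducible
limit. The proof follows the classical continuation of totally geodesic
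submanifolds in analytic Riemannian manifolds.

\begin{lemma}\label{lem:closed}
Let $b_j$ be solutions on $\fg$ converging in $C^\infty$ to an irreducible
solution $b_\infty$. If each $b_j$ belongs to a quaternionic family of real
dimension $d$, then so does $b_\infty$.
\end{lemma}

\begin{proof}
Choose isometries $\ell_j$ from $\R^d$ onto the spaces of Kodaira-Spencer
forms at $b_j$. These forms are harmonic. So a subsequence of the $\ell_j$
converges in $C^\infty$ to an isometry $\ell_\infty$ into the harmonic forms
of $b_\infty$.

Complete the space of pairs in the Sobolev norm $L^2_k$, with $k>n+1$. For
all pairs $b$ near $b_\infty$, the operator
$(D'')^*D'':L^2_{k+1}\to L^2_{k-1}$ has an inverse $G$, which is real
analytic in $b$. Hence
\begin{equation}\label{eq:geod}
\ddot b=\Gamma_b(\dot b,\dot b)
\end{equation}
is a real analytic differential equation in a Banach space. For
$j\leq\infty$, let $e_j(v)$ be the value at time $1$ of its integral curve
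with initial data $(b_j,\ell_jv)$. For large $j$ these maps are defined and
analytic on one ball $B\subset\R^d$, and $e_j\to e_\infty$ in $C^1$.

The $e_j$ are smooth families of smooth pairs. Indeed, for $l\geq k$ the
elliptic estimate gives
$\|\Gamma_b(\eta,\eta)\|_{l+1}\leq C(1+\|b-b_\infty\|_{l+1})$, where $C$
depends only on the $L^2_l$ norms of $b-b_\infty$ and $\eta$. By Gronwall's
lemma, the integral curves exist up to time $1$ in every Sobolev space.

Consider the given family through $b_j$. Use normal coordinates, and the
gauge obtained by $\delta$-parallel transport along radial geodesics. Along
such a geodesic we have $\dot b=\eta_{\dot s}$, and \eqref{eq:geod} holds by
Lemma~\ref{lem:quat}(ii). So this family coincides with $e_j$ near $0$.

Put $\eta_w=(1-D''G(D'')^*)\partial_we_j$. For finite $j$ and $v$ near $0$,
the pair $e_j(v)$ is a solution, and the forms
$\eta_w,i\eta_w,\iota\eta_w$, $w\in\R^d$, span a real space of dimension at
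most $d$. Both conditions are given by analytic equations in $v$, the second
by the vanishing of Gram determinants. They therefore hold on all of $B$, and
in the limit they hold for $e_\infty$. For $e_\infty$ the map
$w\mapsto\eta_w$ equals $\ell_\infty$ at $v=0$, so it is injective near $0$.
There $e_\infty$ is a quaternionic family.
\end{proof}

\section{Deformations along the flat part}

Let $p\in\cM_H$ be represented by the solution $b$. We recall the Kuranishi
description of $\cM_H$ near $p$. For small $\eta\in\HH^1(\End E)$, the
equation
\begin{equation}\label{eq:kur}
\gamma=\eta-(D'')^*G(\gamma\wedge\gamma)
\end{equation}
is solved by a convergent power series $\gamma=\sum\gamma_k$ with
$\gamma_1=\eta$. The map $\eta\mapsto D''+\gamma$ identifies the set where
the harmonic part of $\gamma\wedge\gamma$ vanishes with a neighborhood of $p$
in $\cM_H$.

\begin{definition}
The germ $\cL_p\subset\cM_H$ is the intersection of this set with
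$\HH^1(\fc)$, taken with its reduced structure. We also put
$$
\cC_p=\{\eta\in\HH^1(\fc)\ :\ \eta\wedge\eta=0\text{ in }\HH^2(\fc)\}.
$$
\end{definition}

All operators in \eqref{eq:kur} preserve $\fc$-valued forms. Moreover, for
small $\gamma\in A^1(\fc)$ the gauge condition $(D'')^*\gamma=0$ can be
achieved by an invertible section of $\fc$. So $\cL_p$ consists of the
classes of all integrable operators $D''+\gamma$ with $\gamma\in A^1(\fc)$
small. By Lemma~\ref{lem:flat} it does not depend on the choice of $\omega$
in its class.

The first step of the next proof is the quadraticity theorem of
Goldman-Millson and Simpson \cite{GM,Si3}, applied to $\fc$; compare
\cite{On}.

\begin{proposition}\label{prop:leaf}
In Kuranishi coordinates, $\cL_p$ is the germ of $\cC_p$ at $0$. Its smooth
locus is hyper-K\"ahler.
\end{proposition}

\begin{proof}
On $\fc$-valued forms $D'$ and $D''$ anticommute. By \eqref{eq:kahler} they
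have the same Laplacian, and $D'$ anticommutes with $(D'')^*$. Hence
$(D'')^*G$ maps $D'$-closed forms to $D'$-exact forms. For
$\eta\in\HH^1(\fc)$ it follows inductively that $\gamma_k$ is $D'$-exact for
$k\geq2$. Then $\gamma\wedge\gamma$ and $\eta\wedge\eta$ have the same
harmonic part, which is the first assertion.

Furthermore, $\iota$ commutes with this Laplacian, and
$\iota(\eta\wedge\eta)=-\iota\eta\wedge\iota\eta$. Thus
$\iota\,\cC_p=\cC_p$.

Next we show that the germ of $\cL_p$ at a nearby point $q\in\cL_p$ is
$\cL_q$. Apply the implicit function theorem to the Hermitian-Yang-Mills
equation, with a hermitian section of $\fc$ as the unknown. The linearization
is $(D'')^*D''$, which is invertible modulo scalars. So $q$ is represented by
a solution $b_1\in b+A^1(\fc)$ close to $b$. Its connection is $D+\alpha$
with $\alpha\in A^1(\fc)$, and its curvature is $F+\Phi$ with
$\Phi=D\alpha+\alpha\wedge\alpha$. Since $D^2\alpha=0$,
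$$
\tr(\Phi\wedge\Phi)=
d\tr\big(\alpha\wedge D\alpha+\tfrac23\alpha\wedge\alpha\wedge\alpha\big).
$$
We have $\Lambda\Phi=0$ and $\iota\Phi=\Phi$, so \eqref{eq:HR} gives
$\Phi=0$. Also $D+\alpha$ agrees with $D$ on $\fh$. Hence $b$ and $b_1$ have
the same $\fh$ and the same flat part. The description of $\cL_p$ by
integrable operators now shows that its germ at $q$ is $\cL_q$.

If $q$ is a smooth point of $\cL_p$, the cone $\cC_q$ is smooth at its
vertex. It is therefore a linear space, equal to $T_q\cL_p$. It is stable
under $\iota$, and Lemma~\ref{lem:quat}(ii) applies.
\end{proof}

\section{Large Higgs fields}\label{sec:est}

In this section and the next, $\fg$ is a bundle of semisimple Lie algebras of
rank $m>0$. Fix a coordinate ball $U\subset X$, relatively compact in its
chart. Fix also $m$ expressions of the form
$$
\sigma_l=D_{k_1}\cdots D_{k_j}F_{ac},\qquad l=1,\dots,m,
$$
where the indices refer to real coordinates and may depend on $l$. For a
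solution $b$ on $\fg$ we put
\begin{equation}\label{eq:u}
u(b)=\int_U\log|\sigma_1\wedge\dots\wedge\sigma_m|\;\omega^n
\ \in[-\infty,\infty).
\end{equation}
This function is gauge invariant. By Fatou's lemma it is upper semicontinuous
for the $C^\infty$ topology.

We use the following consequences of Uhlenbeck's theorem \cite{Uh} and of the
ellipticity of the equations in Coulomb gauge. If $\varphi$ and the curvature
of $\nabla$ are uniformly bounded, then on balls of a fixed small radius
there are gauges in which all derivatives of the solution are uniformly
bounded. A sequence of solutions on $X$ with such bounds has a subsequence
that converges in $C^\infty$ modulo gauge transformations.

\begin{proposition}\label{prop:est}
Let $b_j$ be solutions on $\fg$ with $\sup|F|\leq C_0$ and
$\|\varphi\|\to\infty$. Then $u(b_j)+\log(1+\|\varphi\|^2)\to-\infty$.
\end{proposition}

The second step below is a version of Simpson's main estimate \cite{Si2}, in
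the exponential form due to Mochizuki \cite{Mo}.

\begin{proof}
It suffices to prove the assertion for a subsequence. We drop the index $j$
and put $t=\|\varphi\|\geq1$. The constants $c,C>0$ do not depend on $j$.

Let $\Delta=g^{\bar\beta\alpha}\partial_\alpha\partial_{\bar\beta}$. For a
solution with $\lambda=0$, the mean curvature of $\nabla$ is
$-\sum[\varphi_\alpha,\varphi_\alpha^*]$ in a unitary coframe. So a local
holomorphic section $\sigma$ annihilated by $\varphi$ satisfies the Bochner
formula
\begin{equation}\label{eq:boch}
\Delta|\sigma|^2=|\partial\sigma|^2+|\varphi^*\sigma|^2 .
\end{equation}

\smallskip
{\it Step 1: a spectral projection.} Apply \eqref{eq:boch} to $\varphi$
itself, taking the Ricci curvature of $X$ into account:
$$
\Delta|\varphi|^2\geq\sum|[\varphi_\alpha^*,\varphi_\beta]|^2-C|\varphi|^2 .
$$
The mean value inequality and integration over $X$ give
\begin{equation}\label{eq:phi}
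\sup|\varphi|\leq Ct,\qquad
\int_X\sum|[\varphi_\alpha^*,\varphi_\beta]|^2\,\omega^n\leq Ct^2 .
\end{equation}
The coefficients of the characteristic polynomial of $\ad\varphi/t$ are thus
bounded holomorphic symmetric differentials. We may assume that they
converge.

A normal nilpotent matrix is zero. By compactness and homogeneity, every
$y\in\fg_x$ therefore satisfies $|y|^2\leq C(\varrho(y)^2+|[y^*,y]|)$, where
$\varrho(y)$ is the spectral radius of $\ad y$. Apply this to the
$\varphi_\alpha/t$ and integrate. By \eqref{eq:phi}, their spectral radii
cannot tend to zero uniformly. So the limit polynomial has a nonzero root on
some tangent vector. By the identity theorem, this vector can be chosen over
a point of $U$.

Extend it to a local holomorphic vector field $Z$, and put
$T=\ad\varphi(Z)$. There is a coordinate ball $B\subset U$ about this point,
and a closed disc in $\C\setminus\{0\}$, with the following property. For
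large $j$ and at all points of $B$, the spectrum of $T/t$ meets the disc and
has distance at least $c$ from its boundary. Let $\Pi\in\End\fg$ be the
corresponding spectral projection. It is nonzero and uniformly bounded, and
$D''\Pi=0$.

\smallskip
{\it Step 2: $\Pi$ is almost hermitian.} With respect to the image of $\Pi$
and its orthogonal complement,
$$
\Pi=\begin{pmatrix}1&N\\0&0\end{pmatrix},\qquad
T=\begin{pmatrix}T_1&M\\0&T_2\end{pmatrix},\qquad M=T_1N-NT_2 .
$$
The matrices $T_1/t$ and $T_2/t$ are bounded, and their spectra have distance
at least $c$. By Cramer's rule, $|M|\geq ct|N|$. The lower left block of
$[T^*,\Pi]$ is $M^*$, and $|\Pi|^2=\mathrm{rank}\,\Pi+|N|^2$. So
\eqref{eq:boch} gives
$$
\Delta|N|^2\geq ct^2|N|^2 .
$$
Let $B=\{|z|<R\}$. For small $\varepsilon>0$, the function
$C\exp(\varepsilon t(|z|^2-R^2))$ satisfies the opposite inequality and
dominates $|N|^2$ on the boundary. By the maximum principle,
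$|\Pi-\Pi^*|\leq Ce^{-ct}$ on $\frac12B$.

\smallskip
{\it Step 3: $\Pi$ almost commutes with the $\sigma_l$.} The curvature of
$\nabla$ is $O(t^2)$ by \eqref{eq:phi}. Rescale balls of radius $1/t$ to unit
size. Elliptic regularity then gives
$$
|\nabla^k\varphi|\leq C_kt^{k+1},\qquad |\nabla^kF|\leq C_kt^{k+2},\qquad
|\nabla^k\Pi|\leq C_kt^k ,
$$
the last inequality on $\frac12B$. In particular the $\sigma_l$ are bounded
on $U$ by a power of $t$.

Interpolation on the rescaled balls shows that every covariant derivative of
$\Pi-\Pi^*$ is exponentially small on $\frac14B$. Since $D''\Pi=0$ and
$D'\Pi^*=0$, we have $D\Pi=D'(\Pi-\Pi^*)$. So every iterated $D$-derivative
of $\Pi$ is exponentially small on $\frac14B$. Differentiating the identity
$[\ad F,\Pi]=D^2\Pi$, we find
\begin{equation}\label{eq:comm}
|[\ad\sigma_l,\Pi]|\leq Ce^{-ct}\quad\text{on }\tfrac14B .
\end{equation}

\smallskip
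{\it Step 4: conclusion.} At a point of $\frac14B$, choose a unit vector $y$
in the image of $\Pi$ with $Ty=\mu y$. Then $|\mu|\geq ct$. As
$T\varphi(Z)=0$, we have $\Pi\varphi(Z)=0$, and so
$$
[\ad y,\Pi]\,\varphi(Z)=\mu y .
$$
Since $|\varphi(Z)|\leq Ct$, the linear map $y\mapsto[\ad y,\Pi]$ on $\fg_x$
has norm at least $c$. By \eqref{eq:comm}, some linear form of norm $1$ on
$\fg_x$ is exponentially small on all the $\sigma_l$. Hence
$|\sigma_1\wedge\dots\wedge\sigma_m|\leq Ce^{-ct}$ on $\frac14B$. On the rest
of $U$ this quantity is bounded by a power of $t$. Altogether
$u\leq-ct+C\log t+C$.
\end{proof}

\section{A maximum principle}\label{sec:max}

\begin{proposition}\label{prop:max}
Let $b_0$ be a solution on $\fg$ such that the components of $F$ and their
iterated $D$-derivatives span $\fg_x$ at some point $x$. Then $b_0$ belongs
to no quaternionic family of positive dimension.
\end{proposition}

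\begin{proof}
Choose $U$ and $\sigma_1,\dots,\sigma_m$ so that, for $b_0$, the $\sigma_l$
form a frame over $\overline U$. Then $u(b_0)$ is finite. Let $C_0$ be the
maximum of $|F|$ for $b_0$.

Suppose that $b_0$ belongs to a quaternionic family of dimension $d>0$. Let
$\mathcal Y$ be the set of all solutions with $\sup|F|\leq C_0$ that belong
to some quaternionic family of dimension $d$. By Lemma~\ref{lem:quat}(i), a
family of this kind that meets $\mathcal Y$ is contained in $\mathcal Y$. Put
$$
W=u+\log(1+\|\varphi\|^2).
$$

We claim that $W$ attains its maximum on $\mathcal Y$. Along a maximizing
sequence, $\|\varphi\|$ is bounded by Proposition~\ref{prop:est}. By
\eqref{eq:phi}, $\varphi$ and the curvature of $\nabla$ are then uniformly
bounded. After gauge transformations, a subsequence converges in $C^\infty$
to a solution $b$ with $W(b)\geq\sup_{\mathcal Y}W>-\infty$. In particular
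the $\sigma_l$ of $b$ span $\fg$ at some point. A $D''$-closed section of
$\fg$ is $D$-parallel and so commutes with the $\sigma_l$. It therefore
vanishes at that point, and hence everywhere. So $b$ is irreducible, and
$b\in\mathcal Y$ by Lemma~\ref{lem:closed}.

Let $S$ be a quaternionic family of dimension $d$ through $b$. By
Lemma~\ref{lem:quat}(i) and (iii), the operators $\delta_v+i\delta_{Kv}$
annihilate the $\sigma_l$. Since $\ad f_v$ has trace zero, $\delta_v$ acts on
$\Lambda^m\fg_x$ as $\partial_v$. For each $x\in U$, the value of
$\sigma_1\wedge\dots\wedge\sigma_m$ at $x$ is thus a holomorphic function on
$(S,K)$. So $u$ is plurisubharmonic on $(S,K)$.

By Lemma~\ref{lem:quat}(iv), the function $\log(1+\|\varphi\|^2)$ is strictly
subharmonic on some small $K$-holomorphic disc centered at $b$. On this disc
$W$ cannot have a finite maximum at the center. This is a contradiction.
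\end{proof}

\section{Hyper-K\"ahler submanifolds and components}

\begin{theorem}\label{thm:main}
Let $p=[E,\varphi]$ be any point of $\cM_H$.
\begin{enumerate}
\item[(i)] The smooth locus of $\cL_p$ is hyper-K\"ahler.
\item[(ii)] Assume that $\omega$ is real analytic or that $\partial\varphi=0$
at $p$. Then every hyper-K\"ahler submanifold $S\subset\cM_H$ through $p$ is
contained in $\cL_p$ near $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{prop:leaf}. For (ii), shrink $S$ so that it is
the base of a quaternionic family. If $F^{2,0}=\partial\varphi$ vanishes at
$p$, it vanishes on all of $S$, because $\delta F=0$. So
Lemma~\ref{lem:span} applies to every member of the family.

Fix a path in $X$ and two tangent vectors at its initial point. Evaluate $F$
on these vectors and transport the result along the path by $D$. This gives a
section $\sigma$ that depends smoothly on $s\in S$. Such sections span $\fh$.
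Hence the rank of $\fh$ is lower semicontinuous in $s$, and it is locally
constant on a dense open set $S^0\subset S$.

\smallskip
{\it Claim 1. Over $S^0$ the connection $\delta$ preserves $\fh$.}

By Lemma~\ref{lem:quat}(i) and (iii), $\delta_v+i\delta_{Kv}$ annihilates all
the sections $\sigma$. So it preserves $\fh$. Since $\fh^*=\fh$, the operator
$\delta_v-i\delta_{Kv}$ preserves $\fh$ as well. This proves the claim.

By \eqref{eq:delta}, $\eta_v$ now normalizes $\fh$. Using \eqref{eq:norm} we
write $\eta_v=\eta_v^\fg+\eta_v^\fc$, where $\fg=[\fh,\fh]$.

\smallskip
{\it Claim 2. We have $\eta_v^\fg=0$ over $S^0$.}

Suppose that this fails at $s_0\in S^0$. Near $s_0$, identify the bundles
$\fg$ with one another by $\delta$-parallel transport along rays. Restricting
$\nabla$ and $\ad\varphi$ gives a family of solutions on $\fg$, whose
curvature is the $\fg$-component of $F$. These solutions are irreducible,
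because $D$-parallel sections lie in $\fc$.

The orthogonal projection to $\fg$ commutes with $\delta$, $D'$, $D''$ and
$\iota$. So the Kodaira-Spencer forms of the new family are the $\eta_v^\fg$,
and Lemma~\ref{lem:quat}(ii) gives
$$
Q\delta_v\eta_w^\fg=\eta^\fg_{\nabla^S_vw}.
$$
Thus $v\mapsto\eta_v^\fg$ is a parallel, quaternionic linear map $TS\to\cH$.
The orthogonal complement of its kernel is a nonzero parallel quaternionic
subbundle of $TS$. In particular it is integrable. Its leaf through $s_0$
carries a quaternionic family of solutions on $\fg$ of positive dimension. By
Lemma~\ref{lem:span}, the derivatives of the curvature at $s_0$ span $\fg_x$
for some $x$. This contradicts Proposition~\ref{prop:max}.

\smallskip
By Claim~2, $\eta_v$ commutes with all the sections $\sigma$ over $S^0$. By
continuity it does so over $S$. Hence $\eta_v$ and $\iota\eta_v$ have values
in $\fc$ for every $s\in S$. By \eqref{eq:delta}, $\delta_v\sigma$ is then
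$D$-parallel along the path. It vanishes at the initial point, so
$\delta_v\sigma=0$.

Choose the gauge given by $\delta$-parallel transport along rays from $p$. In
this gauge $\fh$ and $\fc$ do not depend on $s$, and the radial derivative of
$b(s)$ lies in $A^1(\fc)$. Therefore $b(s)\in b(p)+A^1(\fc)$, which means
that $s\in\cL_p$ for $s$ near $p$.
\end{proof}

The complex space $\cM_H$ depends only on the class $[\omega]$. This class
contains real analytic K\"ahler forms. Indeed, by Yau's theorem \cite{Ya} it
contains a K\"ahler form with real analytic volume form, and such a form is
analytic by elliptic regularity.

\begin{theorem}\label{thm:comp}
Let $Z$ be an irreducible component of $\cM_H$, and let $Z^\circ$ be the set
of smooth points of $\cM_H$ that lie in $Z$. The following are equivalent.
\begin{enumerate}
\item[(a)] $Z^\circ$ is hyper-K\"ahler for every K\"ahler form in $[\omega]$.
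\item[(b)] Some nonempty open subset of $Z^\circ$ is hyper-K\"ahler for some
real analytic K\"ahler form in $[\omega]$.
\item[(c)] $T_pZ\subset\HH^1(\fc)$ for some $p\in Z^\circ$.
\item[(d)] $T_pZ=\cC_p$ for every $p\in Z^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since analytic forms exist, (a) implies (b). Theorem~\ref{thm:main}(ii) and
Proposition~\ref{prop:leaf} show that (b) implies (c) and that (a) implies
(d). Clearly (d) implies (c).

Assume (c). Each $\eta\in T_pZ$ is tangent to a curve in $\cM_H$, so its
first obstruction, the class of $\eta\wedge\eta$, vanishes. Thus
$T_pZ\subset\cC_p$ and $\dim\cL_p\geq\dim Z$. So $\cL_p$ is the germ of $Z$
at $p$. By Theorem~\ref{thm:main}(i), for any K\"ahler form in the class,
$\iota$ preserves $TZ$ near $p$. The Hermitian-Yang-Mills metrics depend real
analytically on the point of $Z^\circ$, by the implicit function theorem, and
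$Z^\circ$ is connected. Hence $\iota$ preserves $TZ^\circ$ everywhere, and
(a) follows from Lemma~\ref{lem:quat}(ii).
\end{proof}

\begin{remark}\label{rem:B}
If $D$ is projectively flat, then $\fc=\End E$ and (c) holds trivially. This
is the situation of \cite{Fu} and \cite{BS}. In general $D'F=D''F=0$, so the
trace-free part of $F$ is harmonic by \eqref{eq:kahler}. Under condition
{\bf B}, the space $\HH^2(\End E)$ is spanned by $\omega\cdot\mathrm{id}$, so
this part vanishes. Hence {\bf B} alone implies that $D$ is projectively
flat.
\end{remark}

\begin{corollary}\label{cor:prime}
Let $\omega$ be real analytic, and let $S$ be a germ of hyper-K\"ahler
submanifold of $\cM_H$ at $[E,\varphi]$. If $\pi_1(X)$ is finite, then $S$ is
a point. If the rank $r$ of $E$ is prime, then one of the following holds.
\begin{enumerate}
\item[(1)] The connection $D$ is projectively flat.
\item[(2)] All points of $S$ are tensor products of $(E,\varphi)$ with Higgs
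line bundles.
\item[(3)] All points of $S$ are direct images of Higgs line bundles on one
unramified cover of $X$ of degree $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:kahler}, $\HH^1(\fc)$ is the first cohomology of the flat bundle
$(\fc,D)$. It vanishes when $\pi_1(X)$ is finite.

By Lemma~\ref{lem:corl}, the holonomy group of $D$ acts irreducibly on $E_x$.
It normalizes the semisimple algebra $\fc_x$, so it permutes the isotypic
components of $E_x$ transitively. For prime $r$ this leaves three cases:
$\fc=\End E$, or $\fc$ consists of the scalars, or $\fc_x$ is the algebra of
diagonal matrices for a decomposition of $E_x$ into lines. In the last case
the lines define an unramified cover. The Higgs field normalizes $\fc$, so it
is diagonal. Now apply Theorem~\ref{thm:main}(ii) in each case.
\end{proof}

We close with two examples, in which $\Sigma$ is a curve of genus $g\geq2$.
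The first shows that projective flatness is not necessary. The second shows
that smoothness of $\cM_H$ and non-degeneracy of $\pi$ are not sufficient.

\begin{example}
Let $X=\Sigma\times\mathbb P^2$ and $E=V\boxtimes T_{\mathbb P^2}$, where $V$
is a stable Higgs bundle on $\Sigma$. The product solution is irreducible, so
$E$ is stable. It is not projectively flat. The trace-free endomorphisms of
$T_{\mathbb P^2}$, with the zero Higgs field, have $\HH^0=\HH^1=0$. By the
K\"unneth formula, $\HH^1(\End E)=\HH^1(\End V)=\HH^1(\fc)$. So the component
through $E$ is hyper-K\"ahler for every K\"ahler form on $X$, whether it is a
product or not.
\end{example}

\begin{example}
Let $q:X\to\Sigma$ be the blow-up of $\Sigma\times\mathbb P^1$ at a point
over $a\in\Sigma$, with exceptional curve $Y$. Let $(V,\varphi)$ be a Higgs
bundle of rank two on $\Sigma$ whose spectral curve is smooth and unramified
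over $a$. Choose an eigenline $\ell\subset V_a$ and put
$$
E=\ker\big(q^*V\to(V_a/\ell)\otimes\cO_Y\big).
$$
This is a Higgs bundle. It is stable because the spectral curve is
irreducible. Near $q^{-1}(a)$ it equals $\cO\oplus\cO(-Y)$, with a diagonal
Higgs field. So $R^1q_*\End E=0$, and $q_*\End E$ has colength one in
$\End V$. On the quotient, $\ad\varphi$ is invertible.

The sheaf $\Omega^1_{X/\Sigma}$ is torsion free and has negative degree on
the general fiber, where $E$ is trivial. Hence
$H^0(\End E\otimes\Omega^1_{X/\Sigma})=0$. It follows that
$$
\HH^1(\End E)\cong\HH^1(q_*\End E)\cong\HH^1(\End V).
$$
All of these classes come from actual deformations, since $\ell$ deforms with
$(V,\varphi)$. So $\cM_H$ is smooth of dimension $8g-6$ at $E$. Up to a
constant, $\pi$ is the cup product $\int_X\tr(\eta\wedge\xi)\wedge\omega$. It
is therefore a nonzero multiple of Hitchin's symplectic form.

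On the other hand $4c_2(E)-c_1(E)^2=1$, so $E$ is not projectively flat. The
unramified covers of $X$ come from $\Sigma$, while the spectral curve is
ramified. So case (3) of Corollary~\ref{cor:prime} is excluded too. For real
analytic $\omega$, every hyper-K\"ahler submanifold through $E$ thus has
dimension at most $2g<8g-6$.
\end{example}

\begin{thebibliography}{G-M}

\bibitem[B-S]{BS} Biswas, I.; Schumacher, G.: Geometry of moduli spaces of
Higgs bundles. Comm. Anal. Geom. \textbf{14}, 765--793 (2006);
arXiv:math/0605589

\bibitem[Co]{Co} Corlette, K.: Flat $G$-bundles with canonical metrics.
J. Differential Geom. \textbf{28}, 361--382 (1988)

\bibitem[D-M]{DM} Donagi, R.; Markman, E.: Spectral covers, algebraically
completely integrable Hamiltonian systems, and moduli of bundles. Lecture
Notes in Math. \textbf{1620}, 1--119 (1996); arXiv:alg-geom/9507017

\bibitem[D-K]{DK} Donaldson, S.K.; Kronheimer, P.B.: The geometry of
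four-manifolds. Oxford University Press (1990)

\bibitem[Fu]{Fu} Fujiki, A.: Hyperk\"ahler structure on the moduli space of
flat bundles. Lecture Notes in Math. \textbf{1468}, 1--83 (1991)

\bibitem[G-M]{GM} Goldman, W.M.; Millson, J.J.: The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds. Publ.
Math. I.H.\'E.S. \textbf{67}, 43--96 (1988)

\bibitem[Gr]{Gr} Gray, A.: A note on manifolds whose holonomy group is a
subgroup of $Sp(n)\cdot Sp(1)$. Michigan Math. J. \textbf{16}, 125--128
(1969)

\bibitem[Hi1]{Hi1} Hitchin, N.: The self-duality equations on a Riemann
surface. Proc. London Math. Soc. \textbf{55}, 59--126 (1987)

\bibitem[Hi2]{Hi2} Hitchin, N.: Critical loci for Higgs bundles.
arXiv:1712.09928

\bibitem[H\"o]{Ho} H\"ormander, L.: Linear partial differential operators.
Springer (1963)

\bibitem[K-V]{KV} Kaledin, D.; Verbitsky, M.: Non-Hermitian Yang-Mills
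connections. Selecta Math. \textbf{4}, 279--320 (1998)

\bibitem[K-N]{KN} Kobayashi, S.; Nomizu, K.: Foundations of differential
geometry, Vol.~I. Interscience (1963)

\bibitem[Mo]{Mo} Mochizuki, T.: Asymptotic behaviour of certain families of
harmonic bundles on Riemann surfaces. J. Topol. \textbf{9}, 1021--1073 (2016)

\bibitem[On]{On} Ono, T.: Structure of the Kuranishi spaces of pairs of
K\"ahler manifolds and polystable Higgs bundles. arXiv:2310.06439

\bibitem[Si1]{Si1} Simpson, C.T.: Constructing variations of Hodge structure
using Yang-Mills theory and applications to uniformization. J. Amer. Math.
Soc. \textbf{1}, 867--918 (1988)

\bibitem[Si2]{Si2} Simpson, C.T.: Harmonic bundles on noncompact curves.
J. Amer. Math. Soc. \textbf{3}, 713--770 (1990)

\bibitem[Si3]{Si3} Simpson, C.T.: Higgs bundles and local systems. Publ.
Math. I.H.\'E.S. \textbf{75}, 5--95 (1992)

\bibitem[Si4]{Si4} Simpson, C.T.: The Hodge filtration on nonabelian
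cohomology. arXiv:alg-geom/9604005

\bibitem[Uh]{Uh} Uhlenbeck, K.: Connections with $L^p$ bounds on curvature.
Comm. Math. Phys. \textbf{83}, 31--42 (1982)

\bibitem[Wa]{Wa} Wang, X.: Geometry of non-Hermitian Yang-Mills moduli
spaces. arXiv:2606.13403

\bibitem[W-Y]{WY} Wong, W.W.-Y.; Yu, P.: On strong unique continuation of
coupled Einstein metrics. arXiv:0904.0465

\bibitem[Ya]{Ya} Yau, S.-T.: On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge-Amp\`ere equation, I. Comm. Pure Appl. Math.
\textbf{31}, 339--411 (1978)

\end{thebibliography}
\end{document}
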